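# The conductivity at quantum Hall transitions beyond linear response and beyond Dirac cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marcelli, Pigozzi and Porta computed the Kubo longitudinal conductivity of two-dimensional lattice fermions whose bands meet the Fermi level in two-band cones. We determine the longitudinal current of the full Schrödinger evolution, for a uniform field $E$ switched on at rate $\eta$, in the whole range $|E|\ll\eta\ll1$. We allow nondegenerate band touchings of any multiplicity and any order. For two-band cones, the constant $1/16$ is replaced by an explicit universal function of $|E|/\eta^2$. It follows that $|E|\ll\eta^2$ is the exact range of validity of the Kubo formula, and that the current is proportional to $|E|^{3/2}/\eta$ when $\eta^2\ll|E|\ll\eta$. For general touchings we compute the Kubo matrix, prove a sharp lower bound for it, and show that the energy bands do not determine it.

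## 1. Previous results and what is new

We consider non-interacting fermions on a two-dimensional lattice, with charge and $\hbar$ equal to $1$. Call a point $\omega_l$ of the Brillouin zone a *simple cone* if exactly two bands reach the Fermi level there, with dispersion
$$a_l\cdot q\pm|S_lq|+o(|q|),\qquad q=k-\omega_l,$$
where $S_l$ is a real $2\times2$ matrix and $|a_l\cdot q|<|S_lq|$ for $q\ne0$.

**Previous results.** Marcelli, Pigozzi and Porta [MPP, Theorem 2.4] treat $C^2$ Bloch Hamiltonians whose Fermi surface consists of simple cones. They prove that the Kubo conductivity in the direction of a unit vector $e$ is
$$\frac1{16}\sum_l\frac{|S_le|^2}{|\det S_l|}.\tag{1}$$
(The absence of a third band at the Fermi level is used in their Section 3.4.) Cancès, Fermanian Kammerer, Levitt and Siraj-Dine [CFLS] had treated isotropic cones with time-reversal symmetry. Fabbri, Marcelli and Giuliani [FMG] have since found the whole Kubo matrix for simple cones at a transition between two gapped phases. Its antisymmetric part is the average of the two adjacent Hall conductivities.

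These formulas take $E\to0$ before the switching rate $\eta\to0$. For a joint limit, [CFLS] justify linear response for $|E|\ll\eta^6$, in the translation given in [MPP]. The best known range is $|E|\ll\eta^2/|\log\eta|$, proved in [MPP, Theorem 2.7] for finite-range hopping and slowly modulated fields. We know of no rigorous lattice result on the nonlinear regime or on other band touchings.

In the physics literature, a crossover to an $|E|^{3/2}$ law was predicted for graphene in [DM, RLKK]. Kubo conductivities of scale-invariant continuum models were computed for two bands in [BV, O] and for pseudospin models in [DKM].

**New results.**

1. *A nonlinear version of (1).* Under the same hypotheses, the conductivity of the exact dynamics is
$$\sum_l\frac{|S_le|^2}{|\det S_l|}\,\Phi\Big(\frac{|S_lE|}{\eta^2}\Big)$$
for all $|E|\ll\eta\ll1$, up to an explicit error. We compute $\Phi$. It satisfies $\Phi(0)=1/16$ and $\Phi(\lambda)\sim\sqrt\lambda/(3\pi^2)$ as $\lambda\to\infty$.
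2. *The exact range of the Kubo formula.* For uniform fields it is $|E|\ll\eta^2$, with no logarithm.
3. *General band touchings.* We remove both the two-band hypothesis and the conical hypothesis, in the linear and in the nonlinear theory.

Our fields are uniform in space, as in the definition of the conductivity (1). We do not treat modulated fields or interactions.

## 2. Setting and statements

### 2.1 Hamiltonian and current

Let $H$ be a $C^2$ map from $\mathbb R^2$ to the Hermitian $N\times N$ matrices. Assume that $H(k+\gamma^*)=\varrho_{\gamma^*}H(k)\varrho_{\gamma^*}^{-1}$ for a unitary representation $\varrho$ of a lattice $\Gamma^*$. The Fermi level is $0$, and $P(k)$ is the spectral projection of $H(k)$ onto $(-\infty,0)$. We assume that $H(k)$ is invertible except on a finite nonempty set of *nodes* $\omega_l\in\mathbb T=\mathbb R^2/\Gamma^*$.

For small $q$, let $\Pi_l(q)$ be the spectral projection of $H(\omega_l+q)$ onto the eigenvalues that tend to $0$ with $q$. Its rank $m_l$ is the *multiplicity* of the node.

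**Assumption N.** For each node there is an integer $z_l\ge1$, its *order*, such that $H$ is $C^{z_l+1}$ near $\omega_l$ and
$$H(\omega_l+q)\Pi_l(q)=h_l(q)+O(|q|^{z_l+1}).$$
Here $h_l$ is a homogeneous matrix polynomial of degree $z_l$, and $h_l(q)$ is invertible on $\ker H(\omega_l)$ for $q\neq0$.

This assumption is in force throughout. For $z_l=1$ it says only that $\|H(\omega_l+q)^{-1}\|\le C/|q|$. Simple cones are the case $z_l=1$, $m_l=2$.

We call $h_l$ the *model* of the node. It acts on $\ker H(\omega_l)$, and we extend it by zero when convenient. Its negative spectral projection $P_{h_l}$ depends only on the polar angle $\phi$ of $q$. A prime on $P_{h_l}$ denotes $d/d\phi$.

The field is $Ef(\eta t)$ for $t\le0$. The switching function $f\ge0$ is $C^2$ and nondecreasing, with $f(0)=1$, and $f,f',f''$ decay exponentially at $-\infty$. The choice in [MPP] is $f(s)=e^s$.

Put $p(t)=p-E\int_t^0f(\eta\tau)\,d\tau$, and let $\rho(t,p)$ solve
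$$i\partial_t\rho=[H(p(t)),\rho],\qquad \rho(-\infty,p)=P(p(-\infty)).$$
The solution exists and is unique because $H(p(t))-H(p(-\infty))$ is integrable in $t$. This is the dynamics of [MPP], labelled by the final momentum. The current per unit area at time $0$ is
$$j_H(E,\eta)=\frac1{(2\pi)^2}\int_{\mathbb T}\operatorname{Tr}\big[\nabla H(p)\,(\rho(0,p)-P(p))\big]\,dp.\tag{2}$$
Subtracting $P$ changes nothing, since $\operatorname{Tr}(\nabla H\,P)$ is the gradient of the periodic Lipschitz function $\operatorname{Tr}(HP)$.

Define $j_{h_l}$ by (2), with $h_l$ and $\mathbb R^2$ in place of $H$ and $\mathbb T$. Rescaling time by $\eta$ and momentum by $\eta^{1/z_l}$ gives
$$j_{h_l}(E,\eta)=\eta^{1+1/z_l}J_l\big(E/\eta^{1+1/z_l}\big),\qquad J_l:=j_{h_l}(\cdot,1).\tag{3}$$

### 2.2 Results

Write $e=E/|E|$ and
$$b_l=\eta^{1/z_l}+\frac{|E|}\eta,\qquad M_l=\Big(1+\frac{|E|}{\eta^{1+1/z_l}}\Big)^{z_l^2/(z_l+1)},\qquad\gamma_l=\frac1{z_l+3}.$$
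With $\nu=(-\sin\phi,\cos\phi)^T$, define the matrices
$$\sigma^{\rm a}_{ij}=\frac{-i}{(2\pi)^2}\int_{\mathbb T}\operatorname{Tr}P[\partial_iP,\partial_jP]\,dk,\qquad 
\sigma_l=\frac1{8\pi z_l}\int_0^{2\pi}\nu\nu^T\operatorname{Tr}\big[(P_{h_l}')^2\big]\,d\phi.\tag{4}$$
Constants $C,c>0$ depend only on $H$ and $f$.

**Theorem 1 (the nonlinear current).** The integrals defining $\sigma^{\rm a}$ and $j_{h_l}$ converge absolutely, and $|j_{h_l}|\le CM_l|E|$. For $0<\eta\le c$ and $0<|E|\le c\eta$,
$$j_H(E,\eta)=\sigma^{\rm a}E+\sum_lj_{h_l}(E,\eta)+|E|R,$$
where
$$|e\cdot R|\le C\sum_lM_l\,b_l^{\gamma_l},\qquad |R|\le C\sum_lM_l\big(b_l^{z_l+1}/\eta\big)^{\gamma_l}.$$

**Theorem 2 (weak and strong fields).**

(a) $J_l(E)=\sigma_lE+O(|E|^{1+1/z_l})$ as $E\to0$.

(b) For each unit vector $e$,
$$\lambda^{-1}\,e\cdot J_l(\lambda e)=(c_l(e)+o(1))\,\lambda^{z_l^2/(z_l+1)}\qquad(\lambda\to\infty).$$
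The constant $c_l(e)\ge0$ is given by (19). It is positive if $z_l$ is odd.

**Theorem 3 (the Kubo matrix).** Put $\sigma^{\rm s}=\sum_l\sigma_l$, $\sigma=\sigma^{\rm a}+\sigma^{\rm s}$ and $z_*=\min_l z_l$.

(a) If $\eta\to0$ and $|E|=o(\eta^{1+1/z_*})$, then $j_H=\sigma E+o(|E|)$. In particular $\sigma$ is the Kubo matrix of [MPP, Definition 2.3]. If $z_*$ is odd, the hypothesis cannot be weakened to $|E|=O(\eta^{1+1/z_*})$.

(b) We have
$$\sqrt{\det\sigma^{\rm s}}\ \ge\ \frac1{32}\sum_{l:\,z_l=1}m_l.$$
Equality holds if all the $h_l$ are direct sums of copies of one simple cone.

(c) If all $z_l$ are odd, then $2\pi\sigma^{\rm a}_{12}\in\mathbb Z+\frac14\sum_lm_l$.

(d) There are two nearest-neighbour Hamiltonians with identical energy bands, and with all $z_l=1$, for which $\sigma^{\rm s}$ equals $\frac12\mathbb 1$ and $\frac32\mathbb 1$ respectively.

By (d), no formula in terms of the bands alone, such as (1), extends to higher multiplicity. Part (c) extends the half-integer quantization of [FMG] to all nodes of odd order, and it requires no adjacent gapped phase.

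**Theorem 4 (the setting of [MPP]).** Suppose all nodes are simple cones. There is a function $\Phi$, depending only on $f$, such that for $0<\eta\le c$ and $0<|E|\le c\eta$,
$$j_H=\sigma^{\rm a}E+\sum_l\Phi\Big(\frac{|S_lE|}{\eta^2}\Big)\frac{S_l^TS_lE}{|\det S_l|}+|E|R,$$
where
$$|e\cdot R|\le C\Big(\eta+\frac{|E|}\eta\Big)^{1/4}\Big(1+\frac{|E|}{\eta^2}\Big)^{1/2},\qquad |R|\le C\eta^{1/4}\Big(1+\frac{|E|}{\eta^2}\Big).$$
Moreover $\Phi(0+)=\frac1{16}$, and $\Phi(\lambda)\sim\frac{\sqrt\lambda}{2\pi^2}\int_{-\infty}^0f^{3/2}$ as $\lambda\to\infty$.

For $f(s)=e^s$ the following hold.

(a) With $r=|k|$,
$$\Phi(\lambda)=\frac1{4\pi^2\lambda}\int_{\mathbb R^2}\Big[\frac{r-k_1}r\,\big|{}_1F_1\big(i(r+k_1);1+2ir;2i\lambda\big)\big|^2-1+\frac{k_1+\lambda}{|k+(\lambda,0)|}\Big]dk.\tag{5}$$
This extends to an even entire function, and $\Phi(\lambda)=\frac1{16}+\frac{\lambda^2}{384}+O(\lambda^4)$.

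(b) Let $E_{\max}(\eta)>0$. Then $\sup_{0<|E|\le E_{\max}(\eta)}|j_H-\sigma E|/|E|\to0$ as $\eta\to0$ if and only if $E_{\max}(\eta)/\eta^2\to0$.

(c) If $|E|/\eta\to0$ and $|E|/\eta^2\to\infty$, then
$$e\cdot j_H=(1+o(1))\,\frac{|E|^{3/2}}{3\pi^2\eta}\sum_l\frac{|S_le|^{5/2}}{|\det S_l|}.$$

**Proposition 5 (positive temperature).** Suppose all $z_l=1$. Replacing the initial state by $(1+e^{H/T})^{-1}$ changes the current by at most $C|E|T/\eta$. Hence the Kubo formula holds as $\eta\to0$ whenever $|E|\ll\eta^2$ and $T\ll\eta$.

The proof of Theorem 1 does not expand in $E$. Integration by parts in time, as in the adiabatic theorem [K, ASY], gives an exact and absolutely convergent formula for the current. In strong fields the lattice and model propagators need not stay close. We compare instead the velocity along the field, which is almost conserved once a particle has left the node.

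## 3. An exact formula for the current

Write $\varepsilon=|E|$, $\varepsilon_t=\varepsilon f(\eta t)$ and $\partial=e\cdot\nabla$.

### 3.1 The identity

In this subsection $H$ is either the lattice Hamiltonian or a model. Put $\mathcal DY=i[H,Y]$. Call $Y$ *off-diagonal* if $PYP=(1-P)Y(1-P)=0$. Away from the nodes, $\partial P$ is off-diagonal and $\mathcal D$ is invertible on off-diagonal matrices.

Differentiating $[H,P]=0$ shows that the off-diagonal part $[P,[P,\partial_iH]]$ of $\partial_iH$ equals $[H,[P,\partial_iP]]$. Hence, for off-diagonal $Y$,
$$\operatorname{Tr}(\partial_iH\,\mathcal D^{-1}Y)=i\operatorname{Tr}([P,\partial_iP]\,Y).\tag{6}$$

For almost every $p$, the closed segment traced by $p(t)$ contains no node. Let $U(t',t)$ be the propagator along it. For a matrix function $Y(t,q)$ put
$$\dot Y=(\partial_t+\varepsilon_t\partial)Y,\qquad\mathcal I[Y](p)=\int_{-\infty}^0U(0,t)\,Y(t,p(t))\,U(0,t)^*\,dt.$$
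The $t$-derivative of the integrand is $U(\mathcal DY+\dot Y)U^*$. Therefore, for $C^1$ functions $Y$ vanishing at $t=-\infty$,
$$\mathcal I[\mathcal DY+\dot Y](p)=Y(0,p),\qquad\text{and likewise}\qquad\rho(0,p)-P(p)=-\mathcal I[\varepsilon_t\partial P](p).\tag{7}$$

Split $\partial P=F^<+F^>$, with both terms off-diagonal and $C^1$ away from the nodes. Set $B_n=\mathcal D^{-n}F^>$ and
$$X=\varepsilon_tB_1-\dot\varepsilon_tB_2,\qquad Z=\varepsilon_tF^<+\ddot\varepsilon_tB_2-\varepsilon_t^2\,\partial B_1+\varepsilon_t\dot\varepsilon_t\,\partial B_2.\tag{8}$$
Then $\varepsilon_t\partial P=\mathcal DX+\dot X+Z$, so $\rho(0,\cdot)-P=-X(0,\cdot)-\mathcal I[Z]$.

Insert this in (2), use (6), and change variables from $p$ to $q=p(t)$. The result is
$$-(2\pi)^2j_i=i\int\operatorname{Tr}\big([P,\partial_iP](\varepsilon F^>-\dot\varepsilon_0B_1)\big)\,dp+\int_{-\infty}^0\!dt\int\operatorname{Tr}(V_iZ)\,dq.\tag{9}$$
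Here $V_i(t,q)=U(0,t)^*\,\partial_iH(p(0))\,U(0,t)$ is computed along the path with $p(t)=q$. The absolute bounds below justify Fubini's theorem.

### 3.2 Bounds for a model

Fix a node and drop the index $l$. Put
$$\ell=\max\big(\eta^{1/z},\varepsilon^{1/(z+1)}\big),\qquad y=1+|q|/\ell.$$
The definitions give
$$\eta\le\ell^z,\qquad\varepsilon\le\ell^{z+1},\qquad\ell\le b,\qquad\ell\, b^{z-1}/\eta\le M.\tag{10}$$
Let $\chi$ be a smooth cutoff, equal to $1$ for $|q|\le1$ and to $0$ for $|q|\ge2$. For the model $h$, take $F^<=\chi(q/\ell)\,\partial P_h$, and write $Z_h,v_i$ for $Z,V_i$.

The function $\mathcal D^{-n}\partial P_h$ is smooth away from $0$ and homogeneous of degree $-1-nz$. Also $B_n=0$ for $|q|\le\ell$, and $2z\ge z+1$. So (8) and (10) give
$$\|Z_h\|\le Cw,\qquad w(t,q):=\frac{\varepsilon\,g(\eta t)}{|q|\,y^{z+1}},\qquad g:=f+\frac\eta{\ell^z}|f''|.\tag{11}$$
Along the path, $|p|\le|q|+C\varepsilon/\eta\le Cby$. Thus $\|v_i\|\le C(by)^{z-1}$.

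For $0\le\mu<1$ and $\psi\ge0$, polar coordinates and (10) give
$$\iint w\,(by)^{z-1}\,y^\mu\,\psi(\eta t)\,dq\,dt\le C_\mu\,\varepsilon M\int_{-\infty}^0g\psi\,ds.\tag{12}$$
Since $\nabla P_h=|q|^{-1}\nu P_h'$, we also have
$$\operatorname{Tr}([P_h,\partial_iP_h]\,\partial_jP_h)=0.\tag{13}$$

In (9), the $F^>$ term therefore vanishes pointwise. The $B_1$ term is at most $C\varepsilon\eta\int_{|q|\ge\ell}|q|^{-2-z}dq\le C\varepsilon$. The last term is at most $C\varepsilon M$, by (12). Hence $j_h$ converges absolutely and $|j_h|\le C\varepsilon M$, for all $\varepsilon,\eta>0$.

## 4. Proof of Theorem 1

### 4.1 Structure near a node

Choose $r_0,\Delta_0>0$ with the following properties. The discs of radius $4r_0$ about the nodes are disjoint. On each disc, the eigenvalues belonging to $\Pi_l$ have modulus less than $\Delta_0$, and the others have modulus greater than $2\Delta_0$. Take $c$ so small that $b_l\le\min(1,r_0/2)$ and every path has length at most $r_0$.

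Let $\varphi\in C_c^\infty(\mathbb R)$ equal $1/(ix)$ for $\Delta_0\le|x|\le2\sup\|H\|$, and put $\mathcal G=\varphi([H,\cdot\,])$. This operator on matrices is $C^2$ in $k$. It inverts $\mathcal D$ on matrices that connect only eigenvalues at distance at least $\Delta_0$.

When working at one node, we place it at the origin and write $Q=1-\Pi$ and $\tilde H=H\Pi$. By the Riesz formula, $\Pi$, $\tilde H$ and $PQ$ are $C^{z+1}$. Define
$$F_l=\chi(q/r_0)\,\Pi\,(\partial P)\,\Pi,\qquad F_0=\partial P-\sum_lF_l.$$
These matrices are off-diagonal. When comparing $F_l$ with the model, we extend it by zero to $q\in\mathbb R^2$.

**Lemma 6.**

(a) Near a node, $P=P_h+P(0)+O(|q|)$ and $\nabla P=\nabla P_h+O(1)$. Consequently $[P,\nabla P]=[P_h,\nabla P_h]+O(1)$.

(b) For $n\in\{0,1,2\}$, $\alpha\in\{0,1\}$ and $q\neq0$,
$$\big\|\nabla^\alpha\big(\mathcal D_H^{-n}F_l-\mathcal D_h^{-n}\partial P_h\big)\big\|\le C\min(1,|q|)\,|q|^{-1-nz-\alpha}.$$

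(c) For $n\in\{1,2\}$, the function $\mathcal D^{-n}F_0$ is bounded and its gradient is integrable on $\mathbb T$.

*Proof.* On the annulus $\frac12\le|\xi|\le2$ put
$$A_r(\xi)=r^{-z}\tilde H(r\xi)+Q(r\xi),\qquad A_0(\xi)=h(\xi)+Q(0).$$
The matrix $A_0$ is invertible. By Taylor's theorem, $A_r-A_0$ and $\Pi(r\,\cdot)-\Pi(0)$ are $O(r)$ in $C^2$.

The negative spectral projection of an invertible Hermitian matrix $A$ depends smoothly on $A$. So does the inverse of $i[A,\cdot\,]$ on off-diagonal matrices, extended by zero on the diagonal blocks. For $A_r(\xi)$ the projection is $(P\Pi)(r\xi)$, and for $A_0$ it is $P_h$. Since $P=P\Pi+PQ$ and $P(0)P_h=0$, this proves (a).

Next, $\Pi(\partial P)\Pi=\Pi\,\partial(P\Pi)\,\Pi$, and $\mathcal D_HY=r^zi[A_r,Y]$ whenever $Y=\Pi Y\Pi$. Undoing the scaling proves (b) for small $q$. For the remaining $q$, (b) follows from compactness and the homogeneity of the model.

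For $|q|\le r_0$ we have $F_0=Q\,\partial P+\Pi(Q\,\partial P)^*$, and $Q\,\partial P=\partial(QP)-(\partial Q)P$. So $F_0$ is bounded, with gradient $O(1/|q|)$. It connects only eigenvalues of opposite sign, at least one of which has modulus above $2\Delta_0$. Hence $\mathcal D^{-n}F_0=\mathcal G^nF_0$ there. Away from the nodes all terms are $C^1$. This proves (c). ∎

### 4.2 Comparison of velocities

Use orthonormal coordinates in which $e=(1,0)$.

**Lemma 7.** Let $p(\tau)=(p_1(\tau),p_2)$, with $p_1$ nondecreasing. Suppose that $|p_1|\ge L\ge|p_2|$ on a time interval, where $L>0$.

(a) If $u$ is a unitary solution of $i\dot u=h(p)u$, then $u^*h(e)u$ varies by at most $C|p_2|/L$ on the interval.

(b) If $U$ is a unitary solution of $i\dot U=H(p)U$, and $|p|\le3r_0$, then $U^*h(e)U$ varies by at most $C(|p_2|/L+\sup|p_1|)$.

*Proof.* The matrix $W=\tilde H(p)/p_1^z$ commutes with $H(p)$. Hence
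$$\frac d{d\tau}\,U^*WU=\dot p_1\,U^*(\partial_1W)U.$$
Since $h(p)/p_1^z=h(1,p_2/p_1)$, we have
$$W=h(e)+O\big(|p_2/p_1|+|p_1|\big),\qquad\partial_1W=O\big(|p_2|/p_1^2+1\big).$$
Integrating in $p_1$ proves (b). For (a), use $W=h(p)/p_1^z$. The second term in each error is then absent. ∎

**Lemma 8.** Let $|q|\le2r_0$, $\Pi=\Pi(q)$, $s=\eta t$ and $\theta=\min(\ell^z|t|,\ \ell^{z+1}/\varepsilon_t)$. Then
$$\|\Pi(V_i-v_i)\Pi\|\le C(by)^{z-1}y^{1-\gamma}\big[(1+|s|)\,b^{z+1}/\eta\big]^\gamma,$$
$$\|\Pi\;e\cdot(V-v)\,\Pi\|\le C(by)^{z-1}y^{1-\gamma}\big[(1+\theta)\,b\big]^\gamma.$$

*Proof.* Let $U(\tau)$ and $u(\tau)$ be the lattice and model propagators from time $t$ to time $\tau\le0$, along the path with $p(t)=q$.

*Step 1: decoupling the other bands.* The $C^1$ function $B=\mathcal G\,\partial\Pi$ solves $\mathcal DB=\partial\Pi$. Therefore
$$\frac d{d\tau}\,U^*\big(\Pi(p(\tau))-\varepsilon_\tau B\big)U=-U^*(\dot\varepsilon_\tau B+\varepsilon_\tau^2\,\partial B)U.$$
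The right side has integral $O(\varepsilon+\varepsilon^2/\eta)=O(\varepsilon)$. It follows that
$$Q(p(\tau))\,U(\tau)\,\Pi=O(\varepsilon)=O(\ell^{z+1}).$$
At every point $p$, the matrices $\partial_iH$ and $\partial_i\tilde H$ have the same compression to $\operatorname{Ran}\Pi(p)$. Hence $\|\Pi V_i\Pi\|\le C(by)^{z-1}$ and
$$\Pi V_i\Pi=\Pi\,U(0)^*\,\partial_ih(p(0))\,U(0)\,\Pi+O((by)^z).\tag{14}$$
Writing $H-h=(\tilde H-h)+HQ$ in Duhamel's formula also gives
$$\|(U(\tau)-u(\tau))\Pi\|\le C\int_t^\tau\big(|p(\tau')|^{z+1}+\ell^{z+1}\big)\,d\tau'.\tag{15}$$

*Step 2: the first bound.* By (14) and (15),
$$\|\Pi(V_i-v_i)\Pi\|\le C(by)^{z-1}\min\big(1,\ by+(by)^{z+1}|t|\big).$$
Now use $\min(1,x)\le x^\gamma$, $b\le b^{z+1}/\eta$ and $(z+2)\gamma=1-\gamma$.

*Step 3: the second bound.* Let $K\ge1$ and $L=K\ell y$, so that $|q|\le L/K$. Let $\tau_*$ be the first time at which $p_1=L$, and put $\tau_*=0$ if there is no such time.

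On $[t,\tau_*]$ we have $|p|\le2L$. Since $f$ is nondecreasing, $\tau_*-t\le\min(|t|,2L/\varepsilon_t)$. So (15) gives
$$\|(U(\tau_*)-u(\tau_*))\Pi\|\le C(Ky)^{z+2}\,\ell\,\theta.$$

Suppose $\tau_*<0$. By Lemma 7, both $U^*h(e)U$ and $u^*h(e)u$ vary by $O(K^{-1}+by)$ on $[\tau_*,0]$. In addition,
$$\partial_1h(p(0))=z\,p_1(0)^{z-1}\big(h(e)+O(K^{-1})\big).$$
Whether $\tau_*<0$ or $\tau_*=0$, (14) now yields
$$\|\Pi\;e\cdot(V-v)\,\Pi\|\le C(by)^{z-1}\big(by+K^{-1}+(Ky)^{z+2}\ell\theta\big).$$
Put $\delta=y^{z+2}(1+\theta)b$. If $\delta<1$, choose $K=\delta^{-\gamma}$. The last bracket is then at most $3\delta^\gamma$, as required. If $\delta\ge1$, use the bound $C(by)^{z-1}$ from Step 1. ∎

### 4.3 Conclusion of the proof

Apply (9) to $H$, with
$$F^<=\sum_l\chi(q/\ell_l)F_l,\qquad F^>=F_0+\sum_l(1-\chi(q/\ell_l))F_l.$$
By linearity, $X=X_0+\sum_lX_l$ and $Z=Z_0+\sum_lZ_l$. We treat the terms of (9) in turn.

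*The Hall term.* By Lemma 6 and (13), both $\operatorname{Tr}([P,\partial_iP]\partial_jP)$ and $\operatorname{Tr}([P,\partial_iP]F_l)$ are $O(1/|q|)$ at a node. So $\sigma^{\rm a}$ converges absolutely, and the $F^>$ term of (9) equals
$$-(2\pi)^2(\sigma^{\rm a}E)_i+O\Big(\varepsilon\sum_l\ell_l\Big).$$

*The regular part.* By Lemma 6(c), $F_0$ contributes $O(\varepsilon\eta)$ to the $B_1$ term. Since $V_i$ is bounded, $Z_0$ contributes at most $C\iint\|Z_0\|\le C\varepsilon(\eta+\varepsilon/\eta)$.

*The $B_1$ term of a node.* By Lemma 6(a,b), it differs from that of the model by at most
$$C\varepsilon\eta\int_{|q|\ge\ell}|q|^{1/2}\,|q|^{-2-z}\,dq\le C\varepsilon\ell^{1/2}.$$

*The part of $Z_l$ outside the nodal block.* Since $X_l=\Pi X_l\Pi$, (8) gives
$$Z_l-\Pi Z_l\Pi=-\varepsilon_t\big((\partial\Pi)X_l+X_l\,\partial\Pi\big).$$
This matrix connects only $\operatorname{Ran}\Pi$ with $\operatorname{Ran}Q$. So it equals $\mathcal DY$, where $Y=\mathcal G(Z_l-\Pi Z_l\Pi)$. The function $Y$ is $C^1$ and supported in $\ell\le|q|\le2r_0$. Lemma 6(b), (10) and $\varepsilon\le\eta$ give
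$$\|Y\|+\eta^{-1}\|\dot Y\|\le C\varepsilon^2\,(f+f')(\eta t)\,|q|^{-2-z}.$$
By (7), $\mathcal I[\mathcal DY]=Y(0,\cdot)-\mathcal I[\dot Y]$. The contribution to (9) is therefore $O(\varepsilon^2\ell^{-z})=O(\varepsilon\ell)$.

*The nodal block.* Write
$$\operatorname{Tr}(V_i\,\Pi Z_l\Pi)-\operatorname{Tr}(v_iZ_h)=\operatorname{Tr}\big(v_i(\Pi Z_l\Pi-Z_h)\big)+\operatorname{Tr}\big(\Pi(V_i-v_i)\Pi\,Z_l\big).\tag{16}$$
Lemma 6(b) and $\Pi(q)=\Pi(0)+O(|q|)$ give
$$\|Z_l\|\le Cw,\qquad\|\Pi Z_l\Pi-Z_h\|\le C\min(1,|q|)\,w\le C(\ell y)^{1/2}w.$$
By (12), the first term on the right of (16) integrates to $O(\varepsilon M\ell^{1/2})$.

By Lemma 8 and (12), the second term integrates to $O\big(\varepsilon M(b^{z+1}/\eta)^\gamma\big)$. For the component along $e$, its integral is at most
$$C\varepsilon Mb^\gamma\int_{-\infty}^0g\,(1+\theta)^\gamma\,ds.$$
This last integral is bounded uniformly. First, $\theta\le\ell^z|s|/\eta$ gives $(\eta/\ell^z)|f''|\theta^\gamma\le|f''||s|^\gamma$. Second, either $\ell^z=\eta$, and then $f\theta^\gamma\le f|s|^\gamma$, or $\ell^{z+1}=\varepsilon$, and then $f\theta^\gamma\le f^{1-\gamma}$.

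All the other errors are $O(\varepsilon\sum_lM_lb_l^{\gamma_l})$, and $b_l\le b_l^{z_l+1}/\eta$. Comparing with (9) for the models proves Theorem 1. ∎

## 5. Proof of Theorem 2

### 5.1 Weak fields

Take $\eta=1$ and $\varepsilon\le1$, so that $\ell=1$. The last two terms of $Z_h$ in (8) are $O(\varepsilon w)$, and they contribute $O(\varepsilon^2)$.

Let $v_i^0=e^{-ith(q)}\partial_ih(q)\,e^{ith(q)}$. Duhamel's formula gives
$$\|v_i-v_i^0\|\le Cy^{z-1}\min\big(1,\ \varepsilon y^{z-1}(1+|t|)\big).$$
By $\min(1,x)\le x^{1/z}$ and (12), replacing $v_i$ by $v_i^0$ costs $O(\varepsilon^{1+1/z})$.

For each fixed $q$ we now undo the integration by parts, using (7) for the constant path. This gives
$$J_i(E)=-\frac\varepsilon{(2\pi)^2}\int dq\int_{-\infty}^0f(t)\operatorname{Tr}(v_i^0\,\partial P_h)\,dt+O(\varepsilon^{1+1/z}).\tag{17}$$

Work in an eigenbasis of $h(q)$ that depends only on $\phi$. Let $a$ index the negative eigenvalues and $a'$ the positive ones. Let $\Delta_{aa'}>0$ be their difference, which is proportional to $r^z$, where $r=|q|$. From $[h,\partial_iP_h]=[P_h,\partial_ih]$ we get $(\partial_ih)_{aa'}=-\Delta_{aa'}(\partial_iP_h)_{aa'}$. Hence
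$$-\operatorname{Tr}(v_i^0\,\partial P_h)=\frac{\nu_i\,(\nu\cdot e)}{r^2}\sum_{a,a'}2\,|(P_h')_{aa'}|^2\,\Delta_{aa'}\cos(\Delta_{aa'}t).$$
In each summand, $\Delta\,dr/r=d\Delta/z$. The cosine transform of $f$ is $O(\Delta^{-2})$, so Fourier inversion gives
$$\int_0^\infty d\Delta\int_{-\infty}^0f(t)\cos(\Delta t)\,dt=\frac\pi2.$$
Finally, $\sum_{a,a'}2|(P_h')_{aa'}|^2=\operatorname{Tr}[(P_h')^2]$. So the main term of (17) is $(\sigma_lE)_i$. ∎

### 5.2 Strong fields

Let $e=(1,0)$. We first describe the scattering problem in a constant field $\beta>0$. Let $u_\beta(p_1;q)$ solve
$$i\beta\,\partial_{p_1}u_\beta=h(p_1,q_2)\,u_\beta,\qquad u_\beta(q_1;q)=1.$$
By Lemma 7(a), the limit
$$v^\infty_\beta(q)=\lim_{p_1\to+\infty}u_\beta^*\,h(e)\,u_\beta$$
exists, and it tends to $h(e)$ as $q_1\to+\infty$. It is unitarily equivalent to $h(e)$. The composition law for propagators gives $\beta\,\partial_1v_\beta^\infty=-\mathcal Dv_\beta^\infty$, and so $\operatorname{Tr}(P_h\,\partial_1v_\beta^\infty)=0$.

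For $q_2\ne0$ define
$$\mathcal N_\beta(q_2):=-\int_{\mathbb R}\operatorname{Tr}(v_\beta^\infty\,\partial_1P_h)\,dq_1=\lim_{q_1\to-\infty}\operatorname{Tr}(v_\beta^\infty P_h)-\operatorname{Tr}\big(h(e)P_h(e)\big).\tag{18}$$
The integral converges because $\|\partial_1P_h\|\le C|q_2|/|q|^2$. The last trace is the minimum of $\operatorname{Tr}(h(e)\,\cdot\,)$ over orthogonal projections, so $\mathcal N_\beta\ge0$. By scaling, $\mathcal N_\beta(q_2)=\mathcal N_1(\beta^{-1/(z+1)}q_2)$.

By (3), it suffices to take $\varepsilon=1$ and find the limit of $\eta^z\,e\cdot j_h$ as $\eta\to0$. In this case $\ell=1$ and $\eta b\le2$.

Fix $q$, and fix $s<0$ with $f(s)>0$. Consider the path starting from $q$ at time $t=s/\eta$. It reaches any fixed value $p_1=L$ in bounded time, and during this time the field converges uniformly to $f(s)$. Lemma 7(a) controls the rest of the path, with an error $O(|q_2|/L)$. Moreover $\eta\,p(0)\to e\int_s^0f$. Letting $\eta\to0$ and then $L\to\infty$, we obtain
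$$\eta^{z-1}\,e\cdot v(s/\eta,q)\longrightarrow z\Big(\int_s^0f\Big)^{z-1}v^\infty_{f(s)}(q).$$

For every $s$, we have $Z_h(s/\eta,q)\to\beta F^<-\beta^2\partial_1B_1$ with $\beta=f(s)$. This limit is zero if $f(s)=0$. For $\beta>0$, integration by parts in $q_1$ and $\mathcal DB_1=F^>$ give
$$\int\operatorname{Tr}\big[v_\beta^\infty(\beta F^<-\beta^2\partial_1B_1)\big]dq_1=\beta\int\operatorname{Tr}(v_\beta^\infty\,\partial_1P_h)\,dq_1=-\beta\,\mathcal N_\beta(q_2).$$

Multiply (9) by $\eta^z$ and use the variable $s$. The first term tends to zero. By (11), the integrand of the second term is dominated by the integrable function $C(f+|f''|)\,|q|^{-1}y^{-2}$. Dominated convergence shows that $\mathcal N_1$ is integrable and that $\eta^z\,e\cdot j_h$ tends to
$$c_l(e)=\frac z{4\pi^2}\int_{-\infty}^0f(s)^{\frac{z+2}{z+1}}\Big(\int_s^0f\Big)^{z-1}ds\ \int_{\mathbb R}\mathcal N_1(x)\,dx.\tag{19}$$

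It remains to prove positivity for odd $z$. Let $|q_2|\le1$. Use Lemma 7(a) on the two half-lines $|p_1|\ge1$, and use $\|[h(p),h(e)]\|\le C|q_2|$ between them. This gives $v_1^\infty(q)=h(e)+O(|q_2|)$, uniformly in $q_1$.

For odd $z$ we have $P_h(-e)=1-P_h(e)$. So (18) gives $\mathcal N_1(q_2)=\operatorname{Tr}|h(e)|+O(|q_2|)$, and hence $c_l(e)>0$. ∎

## 6. Proof of Theorem 3

**(a)** If $\eta\to0$ and $|E|=O(\eta^{1+1/z_*})$, then each $M_l$ is bounded and $b_l^{z_l+1}/\eta\to0$. So $R\to0$ in Theorem 1. If moreover $|E|=o(\eta^{1+1/z_*})$, then (3) and Theorem 2(a) give $j_H=\sigma E+o(|E|)$.

This includes the iterated limit in which $E\to0$ first. For $f(s)=e^s$, that limit is the definition of the Kubo matrix in [MPP].

Now let $z_*$ be odd, and take $E=\lambda\eta^{1+1/z_*}e$ with $\lambda$ fixed. As $\eta\to0$,
$$\frac{e\cdot j_H}{|E|}\longrightarrow\sum_{z_l=z_*}\frac{e\cdot J_l(\lambda e)}\lambda+\sum_{z_l>z_*}e\cdot\sigma_le.$$
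By Theorem 2(b), this exceeds $e\cdot\sigma e$ when $\lambda$ is large.

**(b)** Let $z_l=1$. The curve $2P_{h_l}(\phi)-1$ lies on the Hilbert–Schmidt sphere of radius $\sqrt{m_l}$. It reaches the antipodal point when $\phi$ increases by $\pi$. Hence
$$\int_0^{2\pi}\|P_{h_l}'\|_{\rm HS}\,d\phi\ge\pi\sqrt{m_l}.$$
For a positive definite $2\times 2$ matrix $A$ with $\det A=1$, we have $\int_0^{2\pi}(\nu\cdot A\nu)^{-1}d\phi=2\pi$. The Cauchy–Schwarz inequality then gives
$$\operatorname{Tr}(A\sigma_l)\ge\frac1{8\pi}\cdot\frac{\pi^2m_l}{2\pi}=\frac{m_l}{16}.$$
The remaining $\sigma_l$ are nonnegative. Sum over $l$ and use $\inf_A\operatorname{Tr}(A\sigma^{\rm s})=2\sqrt{\det\sigma^{\rm s}}$.

For the equality case, note that $\sigma_l$ is additive under direct sums. By Section 7, a simple cone contributes $S^TS/(16|\det S|)$, whose determinant is $16^{-2}$.

**(c)** Remove discs of radius $r$ about the nodes, and apply Stokes' theorem to the determinant bundle of $\operatorname{Ran}P$ on the remaining surface. It shows that $\exp\int\operatorname{Tr}P[\partial_1P,\partial_2P]$ is the product of the determinants of the Berry holonomies along the suitably oriented boundary circles. By Lemma 6(a), as $r\to0$ these determinants converge to those of the loops $P_{h_l}$.

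For one such loop, let $W'=[P_h',P_h]W$, $W(0)=1$, be Kato's parallel transport [K]. The generator is traceless. It is $\pi$-periodic, because $P_h(\phi+\pi)=1-P_h(\phi)$. Thus $\det W=1$ and $W(2\pi)=W(\pi)^2$.

The unitary $W(\pi)$ exchanges the range and the kernel of $P_h(0)$, which both have dimension $m/2$. If $W_1,W_2$ are its two nonzero blocks, then
$$1=\det W(\pi)=(-1)^{m/2}\det(W_1W_2).$$
So the holonomy has determinant $(-1)^{m/2}$. It follows that $\exp(4\pi^2i\sigma^{\rm a}_{12})=(-1)^{\sum_l m_l/2}$, which is (c).

**(d)** Put $\zeta=q_1+iq_2$. Let $h^{(1)}$ and $h^{(2)}$ be the Hermitian tridiagonal $4\times4$ matrices with zero diagonal and with superdiagonals $(\zeta,2\bar\zeta,\zeta)$ and $(\zeta,2\zeta,\zeta)$ respectively.

Both have the form $|q|\,e^{i\phi\mathsf n}h_0e^{-i\phi\mathsf n}$, where $h_0$ has superdiagonal $(1,2,1)$. Here $\mathsf n=\operatorname{diag}(1,0,1,0)$ in the first case and $\mathsf n=\operatorname{diag}(3,2,1,0)$ in the second.

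The eigenvalues of $h_0$ are $\pm(\sqrt2\pm1)$, so $\operatorname{sgn}h_0=(7h_0-h_0^3)/(2\sqrt2)$. The $(a,a')$ entry of this matrix has modulus $1/\sqrt2$ if $a-a'$ is odd, and is zero otherwise. Therefore
$$\operatorname{Tr}[(P_h')^2]=\frac18\sum_{a-a'\text{ odd}}(\mathsf n_a-\mathsf n_{a'})^2,$$
which equals $1$ for $h^{(1)}$ and $3$ for $h^{(2)}$.

The lattice Hamiltonians $h^{(j)}(\sin k_1,\sin k_2)$ have identical bands. Each has four nodes, with models $h^{(j)}(\pm q_1,\pm q_2)$. By (4), each node contributes $\frac18\mathbb 1$ when $j=1$ and $\frac38\mathbb 1$ when $j=2$. ∎

## 7. Proof of Theorem 4

### 7.1 Reduction to the Dirac Hamiltonian

Let $\mathsf s_1,\mathsf s_2,\mathsf s_3$ be the Pauli matrices, and put $D(p)=p_1\mathsf s_3+p_2\mathsf s_1$.

The model of a simple cone is a linear $2\times2$ Hermitian matrix function with eigenvalues $a\cdot q\pm|Sq|$. Its traceless part therefore has Pauli vector $OSq$, for an isometry $O:\mathbb R^2\to\mathbb R^3$. After a constant unitary conjugation, $h(q)=a\cdot q+D(Sq)$.

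The scalar term does not affect $\rho$. It drops out of (2) because $\operatorname{Tr}(\rho-P_h)=0$. Changing variables gives
$$j_h(E,\eta)=\frac{S^Tj_D(SE,\eta)}{|\det S|}.$$
For orthogonal $S$, the function $D\circ S$ is unitarily equivalent to $D$. So $j_D$ is $O(2)$-equivariant, and by (3) it has the form $j_D(E,\eta)=\Phi(|E|/\eta^2)E$. Theorem 1 now gives the stated expansion and error bounds.

Since $\operatorname{Tr}[(P_D')^2]=\frac12$, Theorem 2(a) gives $\Phi(0+)=\frac1{16}$.

For large $\lambda$ we use the Landau–Zener formula [Z]: a solution of $i\psi'=(t\,\mathsf s_3+x\,\mathsf s_1)\psi$ that occupies the lower level as $t\to-\infty$ occupies the upper level with probability $e^{-\pi x^2}$ as $t\to+\infty$. By (18), $\mathcal N_1(x)=2e^{-\pi x^2}$. Then (19) gives $\Phi(\lambda)\sim\frac{\sqrt\lambda}{2\pi^2}\int f^{3/2}$.

### 7.2 Exponential switching

Take $f(s)=e^s$, $\eta=1$ and $E=(\lambda,0)$. Label the paths by their initial momentum $k$, with $k_2\ne0$. Then $p(t)=(k_1+\xi,k_2)$, where $\xi=\lambda e^t$. Put
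$$\psi_1=\sqrt{\frac{r-k_1}{2r}}\;{}_1F_1\big(i(r+k_1);1+2ir;2i\xi\big),\qquad\psi_2=\frac{(i\xi\partial_\xi-r-k_1)\psi_1}{k_2}.$$
Kummer's equation is equivalent to $(i\xi\partial_\xi-r+k_1+2\xi)\psi_2=k_2\psi_1$. Hence $e^{irt-i\xi}(\psi_1,\psi_2)$ solves the Schrödinger equation for $D(p(t))$. (Such solutions are standard for exponential fields; see [AGG].)

At $\xi=0$, the vector $(\psi_1,\psi_2)$ is a normalized eigenvector of $D(k)$ with eigenvalue $-r$. Thus $\operatorname{Tr}(\mathsf s_3\rho)=2|\psi_1|^2-1$, which proves (5).

The Bloch vector $\mathbf x=(\operatorname{Tr}\mathsf s_j\rho)_{j=1}^3$ is an entire series $\sum_n(\alpha_n,\beta_n,a_n)\xi^n$. It satisfies $\dot{\mathbf x}=2(k_2,0,k_1+\xi)\times\mathbf x$, so for $n\ge1$
$$n\alpha_n=-2k_1\beta_n-2\beta_{n-1},\qquad n\beta_n=2k_1\alpha_n+2\alpha_{n-1}-2k_2a_n,\qquad na_n=2k_2\beta_n.$$
The initial values are $(\alpha_0,\beta_0,a_0)=-(k_2,0,k_1)/r$. With $d_n=n^2+4r^2$, elimination gives
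$$a_1=-\frac{4k_2^2}{r\,d_1},\qquad d_na_n=-\frac{4(2n-1)}n\,k_1a_{n-1}-\frac{4(n-2)}{n-1}\,a_{n-2}\quad(n\ge2).$$

By induction, $|a_n|\le5^n(d_1\cdots d_n)^{-1/2}$. So $\int|a_n|\,dk\le C5^n/n!$ for $n\ge3$. Also by induction, $a_n$ is odd in $k_1$ when $n$ is even.

The integral in (5) converges absolutely, so we may compute it over the discs $|k|\le\Lambda$ and let $\Lambda\to\infty$. The terms with even $n$ vanish. We have
$$\int_{|k|\le\Lambda}a_1\,dk=-\pi\Lambda+\frac\pi2\arctan2\Lambda.$$
The last term of (5) is $\partial_{k_1}|k+(\lambda,0)|$. By the divergence theorem, its integral is $\pi\lambda\Lambda+O(1/\Lambda)$. The terms linear in $\Lambda$ cancel, and we obtain
$$\Phi(\lambda)=\frac1{16}+\frac1{4\pi^2}\sum_{n\ge3,\ n\text{ odd}}\lambda^{n-1}\int a_n\,dk.$$
This is an even entire function.

The recursion gives $a_3=a_1(40k_1^2/d_2-2)/d_3$. Integrating over the angle, putting $x=2r$ and using partial fractions,
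$$\int a_3\,dk=\frac\pi4\int_0^\infty\frac{x^2(16-x^2)\,dx}{(x^2+1)(x^2+4)(x^2+9)}=\frac{\pi^2}8\cdot\frac{-17+64-45}{24}=\frac{\pi^2}{96}.$$
So the coefficient of $\lambda^2$ is $1/384$, which proves (a). This value agrees with the third-harmonic conductivity of undoped graphene computed in [CVS].

Sufficiency in (b) is Theorem 3(a). For necessity, suppose that $E_{\max}(\eta)\ge\lambda\eta^2$ along a sequence $\eta\to0$. We may take $\lambda>0$ as small as we like. For $E=\lambda\eta^2e$,
$$\frac{e\cdot(j_H-\sigma E)}{|E|}\longrightarrow\sum_l\frac{|S_le|^2}{|\det S_l|}\Big(\Phi(\lambda|S_le|)-\frac1{16}\Big),$$
and this limit is positive by (a).

Part (c) follows from the bound on $e\cdot R$, the asymptotics of $\Phi$, and $\int_{-\infty}^0e^{3s/2}ds=\frac23$. ∎

## 8. Proof of Proposition 5

Let $P_T=(1+e^{H/T})^{-1}$. The function $\operatorname{Tr}(\nabla H\,P_T)$ is the gradient of a periodic function, so the equilibrium current vanishes. The second identity in (7) holds with $P_T$ in place of $P$. Hence the two currents differ by at most
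$$C\,\frac\varepsilon\eta\int_{\mathbb T}\|\partial(P_T-P)\|\,dk.$$

Let $d$ be the distance from $k$ to the nodes. All eigenvalues of $H(k)$ have modulus at least $cd$. In an eigenbasis, the entries of $\partial(P_T-P)$ are those of $\partial H$, multiplied by divided differences of the function $x\mapsto\operatorname{sgn}(x)/(1+e^{|x|/T})$.

On $|x|\ge cd$, these divided differences are bounded by $C(T^{-1}+d^{-1})e^{-cd/T}$. The integral of this bound over $\mathbb T$ is $O(T)$. ∎
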